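# Price Dispersion and the Existence of Equilibrium in the New Keynesian Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The New Keynesian model with Calvo pricing, a Taylor rule and Gaussian shocks is usually solved on the presumption that it has a stationary equilibrium with finite moments. We prove that the textbook version has none, however small the variance of the shocks. Under a mild condition on discounting, it has no non-explosive equilibrium of any kind, even with history dependence and sunspots. The cause is the interaction of price dispersion with the response of the interest rate to output. We also prove a converse. With log utility and small Gaussian shocks, a stationary equilibrium exists if the disutility of labor is linear, or if the rule ignores output and responds strongly to inflation.

## 1. Introduction

Much of monetary economics rests on a model with three parts: an Euler equation, staggered price setting as in Calvo (1983), and an interest rate rule (see Woodford, 2003; Galí, 2015). Questions about welfare, risk premia and large shocks require its nonlinear form. Researchers compute approximate solutions, typically with Gaussian shocks, and report their moments.

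Whether an exact equilibrium with such moments exists has, to our knowledge, remained unresolved. The standard existence results use the implicit function theorem and require shocks with small bounded support (Jin and Judd, 2002; Woodford, 2003). The gap matters because higher-order approximations often explode in simulation. The usual remedy, pruning, treats these explosions as errors in approximating a stable solution (Kim et al., 2008).

Two features make a global analysis difficult. First, price dispersion is an unbounded endogenous state variable. Second, firms discount future costs by a factor that depends on inflation and can exceed one, so their pricing equations need not define a contraction.

We show that the answer is negative for the textbook model. The essential hypotheses are that the rule responds to output, that the marginal disutility of labor is increasing, and that one shock is unbounded. The response to output places a floor under output in every non-explosive equilibrium. A long run of inflationary shocks raises price dispersion, which lowers productivity. Since output cannot fall to match, marginal cost stays high after the shocks have passed. Inflation then stays high as well, and dispersion keeps growing.

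We then show that the first two hypotheses cannot be dropped, by constructing stationary equilibria with Gaussian shocks. With log utility, the two results determine exactly when some active response to inflation delivers such an equilibrium for small shocks.

The closest earlier work is Maršál, Rabitsch and Kaszab (2023). They identify the spiral between dispersion and inflation and find that it can destabilize the nonlinear model even when the steady state is locally stable. That mechanism is theirs. Our contribution is to prove that no non-explosive equilibrium avoids it, at any positive shock variance, and to establish the converse. (We understand that a later version of their paper is coauthored with Holden. Our comparison is with the 2023 version.) Andreasen and Kronborg (2017) trace the explosions of perturbation solutions to the upper bound on inflation under Calvo pricing. The same bound is central to our argument about exact solutions.

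Other nonexistence results have different causes. Ascari (2004) shows that high trend inflation can destroy the steady state, whereas our result holds at a zero inflation target. Ascari and Mavroeidis (2022) show that the zero lower bound restricts the support of the shocks, whereas our rule has no lower bound. Global analyses often remove dispersion by using quadratic adjustment costs (Benhabib, Schmitt-Grohé and Uribe, 2001; Piergallini, 2026).

On the technical side, our existence proof takes limits of truncated economies and permits extrinsic randomness, in the tradition of Duffie et al. (1994). It controls a discount factor that sometimes exceeds one through expectations of its long products, as in Stachurski and Zhang (2021) and Gouel, Ma and Stachurski (2023). Here that factor is endogenous.

Section 2 sets out the model. Sections 3 and 4 treat nonexistence and existence, and Section 5 concludes. All proofs are in the appendices.

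## 2. The Economy

We use the model of Galí (2015, Chapter 3) without approximation.

### 2.1. The Model

Period utility is $Z_t\,[C_t^{1-\sigma}/(1-\sigma)-\psi N_t^{1+\nu}/(1+\nu)]$, with $\sigma>0$, $\nu\ge0$ and log consumption when $\sigma=1$. The discount factor is $\beta\in(0,1)$. Firms produce $A_tN^{1-\alpha}$, where $\alpha\in[0,1)$, and hire in a common labor market. They face demand elasticity $\epsilon>1$ and keep their price with probability $\theta\in(0,1)$. Consumption equals output $Y_t$. Let

$$\eta=\frac{\epsilon}{1-\alpha},\qquad b=\eta-\epsilon+1,\qquad a=\frac{1+\nu}{1-\alpha}.$$

We normalize $\psi=(\epsilon-1)/\eta$, which amounts to choosing the units of $A_t$.

Write $\Pi_t$ for gross inflation, $p_t$ for the relative reset price and $\Delta_t$ for price dispersion. Employment is $N_t=(Y_t/A_t)^{1/(1-\alpha)}\Delta_t$. The gross nominal interest rate is $\beta^{-1}\Pi_t^{\phi_\pi}Y_t^{\phi_y}V_t$, where $\phi_\pi>1$, $\phi_y\ge 0$ and $V_t$ is exogenous. Define

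$$X_t=\frac{Y_t^{-\sigma}}{\Pi_t},\qquad \zeta_{t+1}=\frac{Z_{t+1}}{Z_t},\qquad f_t=Y_t^{1-\sigma},\qquad k_t=(Y_t/A_t)^a\Delta_t^\nu .$$

The Euler equation, the price index and the law of motion of dispersion are

$$Y_t^{-\sigma-\phi_y}\,\Pi_t^{-\phi_\pi}=V_t\,\mathbb E_t[\zeta_{t+1}X_{t+1}],\tag{1}$$

$$1=\theta\Pi_t^{\epsilon-1}+(1-\theta)p_t^{1-\epsilon},\tag{2}$$

$$\Delta_t=\theta\Pi_t^\eta\Delta_{t-1}+(1-\theta)p_t^{-\eta}.\tag{3}$$

Let $\Pi_{t,j}=\Pi_{t+1}\cdots\Pi_{t+j}$. Optimal pricing requires

$$p_t^bF_t=K_t,\tag{4}$$

where

$$F_t=\mathbb E_t\sum_{j\ge0}(\beta\theta)^j\frac{Z_{t+j}}{Z_t}\Pi_{t,j}^{\epsilon-1}f_{t+j},\qquad K_t=\mathbb E_t\sum_{j\ge0}(\beta\theta)^j\frac{Z_{t+j}}{Z_t}\Pi_{t,j}^{\eta}k_{t+j}.\tag{5}$$

### 2.2. Shocks

Expectations are conditional on a filtration $\{\mathcal F_t\}$, which may contain sunspots. The exogenous state $\xi_t\in\mathbb R^d$ is adapted and obeys

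$$\xi^i_{t+1}=\rho_i\xi^i_t+u^i_{t+1},\qquad 0\le\rho_i<1.$$

The innovation $u_{t+1}$ is independent of $\mathcal F_t$. Its law does not depend on $t$, its coordinates are independent, and $\mathbb E e^{c|u|}<\infty$ for all $c$. Throughout, $|\cdot|$ is the $\ell^1$ norm and $\rho=\max_i\rho_i$. The shocks are

$$\ln V_t=v_0+v\cdot\xi_t,\qquad \ln A_t=w_0+w\cdot\xi_t,\qquad \ln Z_t=-z\cdot\xi_t .$$

The constant $v_0$ accommodates any inflation and output targets.

**Assumption 2.1.** The loadings $v_1,w_1,z_1$ are nonnegative and not all zero, and $u^1$ is unbounded below.

**Example 2.1.** The assumption holds if the monetary, technology and preference shocks are independent Gaussian AR(1) processes in logs and at least one has positive variance. If the monetary shock is placed first, $V_t$ can also load on technology with either sign. This covers rules that respond to the gap between output and its flexible-price level.

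### 2.3. Equilibrium

Let $\Delta_{-1}\ge1$ be $\mathcal F_0$-measurable. An *equilibrium* is an adapted, positive and finite process $(Y_t,\Pi_t,p_t,\Delta_t,F_t,K_t)$ that satisfies (1)–(5) and gives output a finite present value:

$$S_t:=\mathbb E_t\sum_{j\ge0}\beta^j\frac{Z_{t+j}}{Z_t}f_{t+j}<\infty .\tag{6}$$

It is *stationary* if it is strictly stationary jointly with $\{\xi_t\}$.

Models with Taylor rules are closed by discarding explosive solutions (see Cochrane, 2011, for a critique). We discard very few. Call an equilibrium *explosive* if there are $c>0$ and $\gamma>1$ such that

$$\mathbb E[Z_tX_t]\ge\exp(c\gamma^t)\quad\text{for all large }t,$$

where the left side may be infinite. Here $Z_tX_t$ is marginal utility divided by inflation. A non-explosive equilibrium may have a mean that grows at any exponential rate. By Hölder's inequality, a stationary equilibrium is non-explosive whenever $Y_t^{-\sigma}$ and $\Pi_t^{-1}$ have finite third moments.

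### 2.4. Discounting

Equation (2) implies that

$$\Pi_t<\bar\Pi:=\theta^{-1/(\epsilon-1)}.$$

It also gives $p_t=p(\Pi_t)$, where $p$ increases strictly from $(1-\theta)^{1/(\epsilon-1)}$ to infinity on $(0,\bar\Pi)$ and $p(1)=1$. By (2), (3) and Jensen's inequality, $\Delta_t\ge1$.

The factor $\theta\Pi_t^\eta$ both propagates dispersion in (3) and weights future costs in (5). Its supremum is

$$g:=\theta\bar\Pi^{\eta}=\bar\Pi^{\,b}>1 .$$

## 3. Nonexistence of Equilibrium

This section maintains Assumption 2.1 and the following condition.

**Assumption 3.1.** $\nu>0$ and $\phi_y>0$. If $\sigma>1$, then also $\phi_\pi\ge1+\phi_y/\sigma$.

**Theorem 3.1 (Nonexistence).** *Under Assumptions 2.1 and 3.1:*

1. *There is no stationary non-explosive equilibrium.*
2. *If $\beta g^{1+\nu}>1$, there is no non-explosive equilibrium from any initial state.*

**Example 3.1 (The Textbook Calibration).** Galí (2015) sets $\beta=0.99$, $\sigma=1$, $\nu=5$, $\alpha=1/4$, $\epsilon=9$, $\theta=3/4$, $\phi_\pi=1.5$ and $\phi_y=0.125$. Then $g=(4/3)^{1/2}$ and $\beta g^{1+\nu}\approx2.35$. Both parts of the theorem apply.

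The theorem rests on two bounds. To state them, let

$$\Gamma_t=\max\{\xi_t^1,0\}+\sum_{i\ge2}|\xi^i_t| .$$

This measure of the state ignores negative values of $\xi^1_t$, which are the inflationary ones.

**Proposition 3.1 (A Floor for Output).** *There is a constant $C$ such that, in every non-explosive equilibrium, $\ln X_t\le C(1+\Gamma_t)$ almost surely for all $t$.*

Since $Y_t^{-\sigma}\le\bar\Pi X_t$, output has a floor that does not depend on dispersion. For intuition, remove all uncertainty, set $V_t=1$, and suppose that $\gamma:=1+\phi_y/\sigma\le\phi_\pi$. Then (1) gives $X_{t+1}\ge X_t^\gamma\bar\Pi^{\gamma-\phi_\pi}$. Avoiding an explosion requires $Y_t\ge\bar\Pi^{-(\phi_\pi-1)/\phi_y}$, which is about $0.87$ in Example 3.1.

**Proposition 3.2 (Two Sources of High Inflation).** *For each $\Pi_*<\bar\Pi$ there is a constant $C$ such that, in every non-explosive equilibrium, almost surely for all $t$,*

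$$\max\{-\xi^1_t,\ \ln\Delta_{t-1}\}>C(1+\Gamma_t)\quad\Longrightarrow\quad\Pi_t>\Pi_* .$$

Thus either a large shock or high inherited dispersion forces inflation close to its ceiling. A finite run of large shocks builds up dispersion, which then sustains itself. The run may be very unlikely. Nevertheless, when $\beta g^{1+\nu}>1$, it makes the expected cost $K_0$ infinite.

**Remark 3.1.** The proof uses only $\mathbb P\{u^1\le-L\}>0$ for one finite $L$. For a fixed initial state, $L$ can be chosen uniformly over symmetric truncations of a centered Gaussian law. Hence part 2 also holds for Gaussian shocks truncated sufficiently far out.

## 4. Existence of Equilibrium

We now remove one of the two forces behind Theorem 3.1. In this section $\sigma=1$ and $u_t\sim N(0,s^2I)$. We also set $v_0=w_0=0$, so that $Y=\Pi=\Delta=1$ is a steady state. The loadings are unrestricted.

**Theorem 4.1 (Existence with Gaussian Shocks).** *There is a finite $\bar\phi$, independent of the shock process, with the following property. Suppose that either*

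* *(a) $\nu=0$, with any $\phi_\pi>1$ and $\phi_y\ge0$, or*
* *(b) $\phi_y=0$ and $\phi_\pi\ge\bar\phi$.*

*Then, for each $n\ge1$ and all sufficiently small $s>0$, there is a stationary equilibrium on some filtered probability space in which all variables and their reciprocals have finite $n$-th moments. There is also a non-explosive equilibrium from every deterministic initial state.*

In case (a), dispersion does not affect marginal cost. In case (b), output is free to fall when dispersion is high, and the rule keeps inflation low while dispersion decays. Combining the two theorems gives the following characterization.

**Corollary 4.1 (A Dichotomy).** *In the setting of this section, let Assumption 2.1 hold. A stationary non-explosive equilibrium exists for some $\phi_\pi>1$ and some $s>0$ if and only if $\nu\phi_y=0$.*

**Remark 4.1.** Case (b) extends to any fixed $\phi_y\ge0$ if the rule responds to $Y_t\Delta_t^{\nu/a}$ in place of $Y_t$. Appendix B covers this rule as well. The two rules have the same linearization at the steady state, yet for $\nu,\phi_y>0$, large $\phi_\pi$ and small $s$, only the modified rule yields a stationary non-explosive equilibrium.

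## 5. Conclusion

The textbook New Keynesian model with Gaussian shocks has no non-explosive equilibrium. In particular, it has no stationary equilibrium in which marginal utility and inverse inflation have finite third moments. With log utility and small shocks, existence is restored by linear disutility of labor or by a suitable change in the rule.

We have not ruled out explosive equilibria, including stationary ones with $\mathbb E[Z_tX_t]=\infty$, and we make no claim of uniqueness in Theorem 4.1. Interest rate smoothing, the zero lower bound, and the case $\phi_y=0$, $\nu>0$ with moderate $\phi_\pi$ are not covered.

## Appendix A. Proof of Section 3 Results

Inequalities between random variables hold almost surely. Call a nonnegative process *moderate* if it is bounded by $Ce^{C\Gamma_t}$ for some constant $C$ and all $t$. Sums, products and positive powers of moderate processes are moderate. By Assumption 2.1, so are $V_t$, $A_t$ and $1/Z_t$.

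The constants in the lemmas and propositions do not depend on the equilibrium. They depend on the law of $u$ only through upper bounds on its exponential moments. Let $\bar z=\max_i|z_i|$.

**Lemma A.1.** *If $m_t$ is moderate, then so is $\sup_{j\ge0}\mathbb E_t[(Z_{t+j}/Z_t)m_{t+j}]$.*

*Proof.* Let $U_j=\sum_{l=1}^j\rho^{j-l}|u_{t+l}|$. Since $\rho_i\ge0$ and $z_1\ge0$,

$$\Gamma_{t+j}\le\Gamma_t+U_j,\qquad \ln(Z_{t+j}/Z_t)\le\bar z(\Gamma_t+U_j).\tag{A.1}$$

The weights $(1-\rho)\rho^{j-l}$ sum to at most one. Convexity therefore gives $\mathbb Ee^{cU_j}\le\mathbb Ee^{c|u|/(1-\rho)}$ for all $c\ge0$ and all $j$. The claim follows. ∎

**Lemma A.2.** *In any equilibrium and for any $c\ge1/(1-\theta)$,*

$$cF_t-K_t\le cf_t-k_t+B_t,\qquad B_t:=\mathbb E_t\sum_{j\ge1}\beta^j\frac{Z_{t+j}}{Z_t}(cf_{t+j}-k_{t+j})^+ .$$

*Proof.* Write (5) recursively and use (4) and $\eta=\epsilon-1+b$ to get

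$$cF_t-K_t=cf_t-k_t+\beta\,\mathbb E_t\big[\zeta_{t+1}F_{t+1}\,\theta\Pi_{t+1}^{\epsilon-1}(c-\Pi_{t+1}^bp_{t+1}^b)\big].$$

We claim that $\theta\Pi^{\epsilon-1}(c-\Pi^bp^b)\le(c-p^b)^+$ when $p=p(\Pi)$. If $\Pi\ge1$, this follows from $\theta\Pi^{\epsilon-1}<1$. If $\Pi<1$, then $p<1$ and the left side is at most $\theta c\le c-1<c-p^b$.

With $H_t=(cF_t-K_t)^+=F_t(c-p_t^b)^+$, we obtain

$$cF_t-K_t\le cf_t-k_t+\beta\,\mathbb E_t[\zeta_{t+1}H_{t+1}].$$

Take positive parts at later dates and iterate. Since $H_t\le cF_t\le cS_t$, the remainder after $n$ steps is at most $c$ times the tail from $j=n$ of the series (6). This tends to zero. ∎

**Lemma A.3.** *Suppose that $\sigma\le1$ or that $X_t$ is moderate. Then $k_t\mathbf 1\{\Pi_t\le\Pi_*\}$ is moderate for each $\Pi_*\in(0,\bar\Pi)$.*

*Proof.* Let $c=\max\{1/(1-\theta),\,p(\Pi_*)^b\}$ and $\tilde f_t=f_t\mathbf 1\{k_t\le2cf_t\}$.

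We first show that $\tilde f_t$ is moderate. Since $\Delta_t\ge1$, the inequality $k_t\le2cf_t$ implies $Y_t^{a+\sigma-1}\le2cA_t^a$, where $a+\sigma-1>0$. This suffices when $\sigma\le1$. When $\sigma>1$, use $f_t\le(\bar\Pi X_t)^{(\sigma-1)/\sigma}$.

As $(cf_t-k_t)^+\le c\tilde f_t$, Lemma A.1 shows that $B_t$ is moderate. If $\Pi_t\le\Pi_*$, then $cF_t\ge K_t$, so $k_t\le cf_t+B_t$ by Lemma A.2. Either $k_t\le2cf_t$, or this inequality gives $k_t\le2B_t$. In both cases $k_t\le2c\tilde f_t+2B_t$. ∎

For the rest of this appendix, let $Q_t=\mathbb E_t[\zeta_{t+1}X_{t+1}]$.

**Lemma A.4.** *There are $\gamma>1$ and $C\ge1$ such that every equilibrium satisfies $X_t^\gamma\le Ce^{C\Gamma_t}(1+Q_t)$.*

*Proof.* Let $\gamma_0=1+\phi_y/\sigma>1$. Equation (1) can be written in either of the forms

$$X_t^{\gamma_0}=V_tQ_t\,\Pi_t^{\phi_\pi-\gamma_0},\qquad X_t^{\phi_\pi}=V_tQ_t\,Y_t^{\sigma(\gamma_0-\phi_\pi)} .$$

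If $\phi_\pi\ge\gamma_0$, take $\gamma=\gamma_0$ and use the first form with $\Pi_t<\bar\Pi$.

Otherwise $\sigma\le1$ by Assumption 3.1, and we take $\gamma=\phi_\pi$. On $\{\Pi_t>1\}$, the first form gives $X_t^\gamma\le1+X_t^{\gamma_0}\le1+V_tQ_t$. On $\{\Pi_t\le1\}$, use the second form, the bound $Y_t\le A_tk_t^{1/a}$ and Lemma A.3. ∎

*Proof of Proposition 3.1.* Take $\gamma$ and $C$ from Lemma A.4, and set

$$\kappa=\frac{C+\bar z}{\gamma-1},\qquad J=\mathbb E\exp\Big\{\Big(\bar z+\frac{\kappa\gamma}{\gamma-1}\Big)|u|\Big\},\qquad h_t=(3CJ)^{1/(\gamma-1)}e^{\kappa\Gamma_t}.$$

Then $h_t\ge1$ and

$$3CJe^{(C+\bar z)\Gamma_t}h_t=h_t^\gamma .\tag{A.2}$$

Let $M_{t,n}=\mathbb E_t[(Z_{t+n}/Z_t)X_{t+n}]$, which may be infinite. We show by induction on $n\ge1$ that

$$X_t\le h_t\max\{1,M_{t,n}\}^{\gamma^{-n}}\quad\text{for all }t.\tag{A.3}$$

The case $n=1$ follows from Lemma A.4 and (A.2), since $M_{t,1}=Q_t$.

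Suppose that (A.3) holds for $n$, and put $\tau=\gamma^{-n}\le1/\gamma$. By Hölder's inequality and $\mathbb E_t[\zeta_{t+1}M_{t+1,n}]=M_{t,n+1}$,

$$Q_t\le\mathbb E_t\big[\zeta_{t+1}h_{t+1}(1+M_{t+1,n}^\tau)\big]\le\mathbb E_t[\zeta_{t+1}h_{t+1}]+\big(\mathbb E_t[\zeta_{t+1}h_{t+1}^{1/(1-\tau)}]\big)^{1-\tau}M_{t,n+1}^\tau .$$

By (A.1), $h_{t+1}\le h_te^{\kappa|u_{t+1}|}$ and $\zeta_{t+1}\le e^{\bar z(\Gamma_t+|u_{t+1}|)}$. Also $1/(1-\tau)\le\gamma/(\gamma-1)$. Hence the first term and the coefficient of $M^\tau_{t,n+1}$ are each at most $Je^{\bar z\Gamma_t}h_t$. It follows that

$$1+Q_t\le3Je^{\bar z\Gamma_t}h_t\max\{1,M_{t,n+1}\}^\tau .$$

Lemma A.4 and (A.2) now give (A.3) for $n+1$.

Suppose that $\mathbb P\{X_t>h_t\}>0$. For some $\lambda>1$, the event $D=\{X_t\ge\lambda h_t\}$ has positive probability. On $D$, (A.3) gives $M_{t,n}\ge\lambda^{\gamma^n}$. Thus $\mathbb E[Z_{t+n}X_{t+n}]\ge\lambda^{\gamma^n}\mathbb E[Z_t\mathbf 1_D]$ for all $n$, and the equilibrium is explosive. Every non-explosive equilibrium therefore has $X_t\le h_t$. ∎

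*Proof of Proposition 3.2.* By Proposition 3.1 and Lemma A.3, both $X_t$ and $k_t\mathbf 1\{\Pi_t\le\Pi_*\}$ are moderate. By definition,

$$A_t^aX_t^{a/\sigma}k_t=\Pi_t^{-a/\sigma}\Delta_t^\nu .\tag{A.4}$$

Let $\lambda=\min\{\nu,a/(\sigma\eta)\}>0$. We have $\Delta_t^\nu\ge\Delta_t^\lambda\ge(\theta\Pi_t^\eta\Delta_{t-1})^\lambda$ and $\eta\lambda-a/\sigma\le0$. So the right side of (A.4) is at least $\theta^\lambda\bar\Pi^{\eta\lambda-a/\sigma}\Delta_{t-1}^\lambda$. Hence $\Delta_{t-1}\mathbf 1\{\Pi_t\le\Pi_*\}$ is moderate.

Next, the three processes

$$V_te^{-v_1\xi^1_t},\qquad A_te^{-w_1\xi^1_t},\qquad Q_te^{-z_1(1-\rho_1)\xi^1_t}$$

are moderate. For the third, use $\zeta_{t+1}e^{-z_1(1-\rho_1)\xi_t^1}\le e^{\bar z(\Gamma_t+|u_{t+1}|)}$ and $X_{t+1}\le h_te^{\kappa|u_{t+1}|}$. By (1),

$$1/k_t\le(A_t/Y_t)^a\le A_t^a\big(V_tQ_t\bar\Pi^{\phi_\pi}\big)^{a/(\sigma+\phi_y)}\le m_te^{\mu\xi_t^1},$$

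where $m_t$ is moderate and

$$\mu=a\Big[w_1+\frac{v_1+z_1(1-\rho_1)}{\sigma+\phi_y}\Big]>0 .$$

Thus $e^{-\mu\xi^1_t}\le m_tk_t$, so $e^{-\xi^1_t}\mathbf 1\{\Pi_t\le\Pi_*\}$ is moderate. Taking logarithms in the two bounds proves the proposition. ∎

*Proof of Theorem 3.1.* Suppose that a non-explosive equilibrium exists. Choose $\Pi_*<\bar\Pi$ with $g_*:=\theta\Pi_*^\eta>1$. For part 2, also require $\beta g_*^{1+\nu}>1$. Let $C$ be the constant in Proposition 3.2. Choose the following numbers in order.

* Choose $R$ such that $\mathbb P\{|\xi_0|\le R\}>0$ and $\mathbb P\{|u^i|\le R\}>0$ for all $i$. Put $\bar\Gamma=R+dR/(1-\rho)$.
* Choose $L>R+C(1+\bar\Gamma)$.
* Choose $R'>0$ such that $\sum_{j\ge1}\mathbb P\{|u|>R'+\sqrt j\}<1$.
* Choose $n$ such that, for all $j\ge1$,

$$(n+j-1)\ln g_*>C\Big(1+\bar\Gamma+\frac{R'+\sqrt j}{1-\rho}\Big).\tag{A.5}$$

Let $E$ be the event on which

* $|\xi_0|\le R$,
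* $u^1_t\le-L$ and $|u^i_t|\le R$ for $i\ge2$ and $1\le t\le n$, and
* $|u_{n+j}|\le R'+\sqrt j$ for all $j\ge1$.

By independence, $\mathbb P(E\mid\mathcal F_0)$ is a positive constant on $\{|\xi_0|\le R\}$.

On $E$, for $1\le t\le n$, we have $\xi^1_t\le R-L$ and $\Gamma_t\le\bar\Gamma$. Proposition 3.2 gives $\Pi_t>\Pi_*$, and (3) gives $\Delta_t\ge g_*^t$. At later dates, (A.1) gives

$$\Gamma_{n+j}\le\bar\Gamma+\frac{R'+\sqrt j}{1-\rho}.$$

If $\Delta_{n+j-1}\ge g_*^{n+j-1}$, then (A.5) and Proposition 3.2 give $\Pi_{n+j}>\Pi_*$, and hence $\Delta_{n+j}\ge g_*^{n+j}$. By induction,

$$\Pi_t>\Pi_*\quad\text{and}\quad\Delta_t\ge g_*^t\qquad\text{on }E\text{ for all }t\ge1 .$$

In particular, $\mathbb P\{\Delta_t\ge g_*^t\}\ge\mathbb P(E)>0$ for all $t\ge1$. This is impossible if the $\Delta_t$ are finite and identically distributed, which proves part 1.

For part 2, (A.4) shows that $\Delta_t^\nu/k_t$ is moderate, and so is $1/Z_t$. On $E$ we have $Z_0\le e^{\bar zR}$, and $\Gamma_t$ is at most a constant times $\sqrt t$. Keeping only the term $j=t$ in (5), we find a constant $C'$ such that

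$$K_0\ge\mathbb P(E\mid\mathcal F_0)\,(\beta g_*^{1+\nu})^t\,e^{-C'\sqrt t}\qquad\text{for all }t\ge1 .$$

Therefore $K_0=\infty$ with positive probability, a contradiction. ∎

## Appendix B. Proof of Section 4 Results

Let $\chi=\nu/a\in[0,1)$ and $W_t=Y_t\Delta_t^\chi$, so that $k_t=(W_t/A_t)^a$. We work with the rule that responds to $W_t^{\phi_y}$. In cases (a) and (b), it coincides with the original rule. Define

$$x_t=\Big(\frac{(\Delta_t/\Delta_{t-1})^\chi}{W_t\Pi_t},\ \ \beta\theta\Pi_t^{\epsilon-1}F_t,\ \ \beta\theta\Pi_t^\eta K_t\Big),\qquad q_t=\mathbb E_t[\zeta_{t+1}x_{t+1}].\tag{B.1}$$

Dropping dates and writing $q=(q_1,q_2,q_3)$, equations (1), (4) and the recursive form of (5) become

$$W^{-1-\phi_y}=Vq_1\Pi^{\phi_\pi},\qquad F=1+q_2,\qquad K=(W/A)^a+q_3=p(\Pi)^bF .\tag{B.2}$$

Fix $q\in(0,\infty)^3$ and $\xi$. As $\Pi$ runs over $(0,\bar\Pi)$, the expression $(W/A)^a+q_3$ decreases strictly from infinity, while $p(\Pi)^bF$ increases strictly to infinity. So (B.2) has a unique solution, which is smooth in $(q,\xi)$ by the implicit function theorem.

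With $\delta=1/\Delta_{t-1}$, equation (3) gives $\Delta_t/\Delta_{t-1}=\theta\Pi^\eta+(1-\theta)p^{-\eta}\delta$. Thus $x_t=\Psi(q_t,\xi_t,1/\Delta_{t-1})$ for a continuous map

$$\Psi:(0,\infty)^3\times\mathbb R^d\times[0,1]\to(0,\infty)^3 .$$

**Lemma B.1.** *Suppose that $\nu=0$ or that $\phi_\pi$ is sufficiently large. There is a compact convex set $\mathcal C\subset(0,\infty)^3$ such that $\Psi(q,0,\delta)\in\operatorname{int}\mathcal C$ and $\theta\Pi(q,0)^\eta<1$ for all $q\in\mathcal C$ and $\delta\in[0,1]$.*

*Proof.* First let $\nu=0$. Then $\Psi(\cdot,0,\delta)$ does not depend on $\delta$. It has the fixed point $q_1=1$, $q_2=q_3=\beta\theta/(1-\beta\theta)$, where $W=\Pi=1$. Denote log deviations by hats, and set

$$\pi^e=(1-\theta)(\hat q_3-\hat q_2)/b,\qquad y^e=-\hat q_1-\pi^e .$$

With $y=\hat W$, $\pi=\hat\Pi$ and $\kappa=(1-\theta)(1-\beta\theta)a/(\theta b)$, linearizing (B.2) gives

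$$(1+\phi_y)y+\phi_\pi\pi=y^e+\pi^e,\qquad \pi=\kappa y+\beta\pi^e .$$

Moreover, $\hat x_1=-y-\pi$, $\hat x_3-\hat x_2=b\pi/(1-\theta)$ and $\hat x_2=(\epsilon-1)\pi+\beta\theta\hat q_2$. In the coordinates $(y^e,\pi^e,\hat q_2)$, the Jacobian is therefore block triangular. One block is $\beta\theta$, and the other is the map $(y^e,\pi^e)\mapsto(y,\pi)$.

Let $\Omega=1/(1+\phi_y+\kappa\phi_\pi)$. The second block has determinant $\beta\Omega\in(0,1)$ and trace $\Omega[1+\kappa+\beta(1+\phi_y)]>0$. As in Bullard and Mitra (2002),

$$1+\det-\operatorname{trace}=\Omega[\kappa(\phi_\pi-1)+(1-\beta)\phi_y]>0 .$$

So the spectral radius is below one. Take for $\mathcal C$ a small closed ball around the fixed point, in a norm for which the Jacobian is a contraction.

For general $\nu$, define $\mathcal C$ by the linear inequalities

$$\theta^\chi/2\le q_1\le3,\qquad \beta\theta\le q_2\le\frac1{1-\beta\theta},\qquad |q_3-q_2|\le\frac{1-\beta\theta}{2}\,q_2 .$$

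On this set, $1+q_2-q_3\in[1/2,3/2]$. At $\xi=0$ we have $W^a=p^b(1+q_2)-q_3$. Hence $W^a\ge1/2$ when $\Pi\ge1$, and $W^a\le3/2$ when $\Pi\le1$. The first equation in (B.2) then forces $\Pi\to1$ as $\phi_\pi\to\infty$, uniformly on $\mathcal C$. Consequently, uniformly in $q$ and $\delta$,

$$x_1\to\frac{(\theta+(1-\theta)\delta)^\chi}{(1+q_2-q_3)^{1/a}}\in\big[\tfrac23\theta^\chi,\,2\big],\qquad x_2,\,x_3\to\beta\theta(1+q_2).$$

These limits form a compact subset of $\operatorname{int}\mathcal C$, and $\theta\Pi^\eta\to\theta$. The claim follows for large $\phi_\pi$. ∎

By compactness and continuity, there are $r>0$, $G_*\in(0,1)$ and a compact convex set $\mathcal C'\subset\operatorname{int}\mathcal C$ such that

$$e^{z\cdot(\xi-\xi')}\Psi(q,\xi',\delta)\in\mathcal C',\qquad \theta\Pi(q,\xi')^\eta\le G_*\tag{B.3}$$

whenever $q\in\mathcal C$, $|\xi|\le r$, $|\xi'|\le r$ and $\delta\in[0,1]$.

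To control large shocks, define

$$L_1(q)=\ln^+q_2,\qquad L_2(q)=\ln^+q_1,\qquad L_3(q)=\ln^+(1/q_1),\qquad L_4(q)=\ln^+q_3 .$$

Each $e^{L_i}$ is convex. Below, $C$ denotes constants that do not depend on $s$.

**Lemma B.2.** *For all $(q,\xi,\delta)$ and each $i$,*

$$L_i(\Psi(q,\xi,\delta))\le L_i(q)+C\Big(1+|\xi|+\sum_{j<i}L_j(q)\Big).$$

*Moreover, the logarithms of $W,\Pi,p,F,K$ are bounded in absolute value by $C(1+|\xi|+\sum_jL_j(q))$.*

*Proof.* Write $x=\Psi(q,\xi,\delta)$, $L_i=L_i(q)$ and $\Lambda_i=1+|\xi|+\sum_{j<i}L_j$. The ratio $\theta\Pi^\eta+(1-\theta)p^{-\eta}\delta$ lies between $\theta\Pi^\eta$ and a constant.

For $i=1$, use $x_2\le1+q_2$.

For $i=2$, it suffices to show that $-\ln(W\Pi)\le L_2+C\Lambda_2$. If $\Pi\ge1$, this follows from the first equation in (B.2) and $\Pi<\bar\Pi$. If $\Pi<1$, then $p<1$, so $(W/A)^a<1+q_2$ and $\ln W\le C\Lambda_2$. Since $\phi_\pi>1$, (B.2) then gives

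$$-\ln(W\Pi)\le\ln(Vq_1)+\phi_y\ln W\le L_2+C\Lambda_2 .$$

For $i=3$, the bound on $W$ just obtained for $\Pi<1$ and (B.2) show that $-\ln\Pi\le C\Lambda_3$ in all cases. Using (B.2) again, $\ln W\le L_3+C\Lambda_3$. Therefore

$$-\ln x_1\le\ln W+\ln\bar\Pi-\chi\ln(\theta\Pi^\eta)\le L_3+C\Lambda_3 .$$

For $i=4$, use $x_3\le\beta g[(W/A)^a+q_3]$ and the bound on $\ln W$.

The last claim follows from these bounds, (B.2), $\Pi<\bar\Pi$, $F\ge1$ and $(1-\theta)^{b/(\epsilon-1)}\le p^b\le K$. ∎

We next construct finite economies. Fix an initial state $(\xi_0,\Delta_{-1})$ and a horizon $T$. Round each coordinate of each innovation toward zero to the grid $T^{-1}\mathbb Z\cap[-T,T]$. Rounding does not increase $|u|$, and the histories up to date $T$ form a finite tree. Set $q_T$ equal to a fixed element of $\mathcal C$.

Assign a number $\delta_t\in[0,1]$ to each node. Compute $x_t=\Psi(q_t,\xi_t,\delta_t)$ and $q_{t-1}=\mathbb E_{t-1}[\zeta_tx_t]$ backward. Then compute $\Delta_t$ forward from (3). The map $\{\delta_t\}\mapsto\{1/\Delta_{t-1}\}$ is a continuous self-map of a cube, so it has a fixed point by Brouwer's theorem. We call the resulting process the *$T$-economy*. It satisfies (2), (3), (B.1) and (B.2) for $t<T$.

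**Lemma B.3.** *Let $\bar\rho=(1+\rho)/2$. There are constants $c_1,\dots,c_4$ such that, for all small $s$, all $T$ and all $t\le T$,*

$$q_t\in\mathcal C\ \text{ if }|\xi_t|\le r,\qquad L_i(q_t)\le c_i\max\{|\xi_t|,\bar\rho r\}\ \text{ for each }i .$$

*Proof.* We require $c_i\bar\rho r\ge\max_{\mathcal C}L_i$, so that the claim holds at $T$. Suppose that it holds at $t+1$, and write $u=u_{t+1}$.

First let $|\xi_t|>r$. Then

$$\max\{|\xi_{t+1}|,\bar\rho r\}\le\bar\rho|\xi_t|+|u|,\qquad |\ln\zeta_{t+1}|\le\bar z(|\xi_t|+|u|),\qquad 1\le|\xi_t|/r .$$

By Lemma B.2,

$$L_i(\zeta_{t+1}x_{t+1})\le c_i(\bar\rho|\xi_t|+|u|)+D_i(|\xi_t|+|u|),$$

where $D_i$ depends only on the parameters, $r$ and $c_1,\dots,c_{i-1}$. Choose the $c_i$ in order so that, in addition, $c_i(1-\bar\rho)\ge D_i+1$. Jensen's inequality for $e^{L_i}$ gives

$$L_i(q_t)\le(c_i-1)|\xi_t|+\ln\mathbb Ee^{(c_i+D_i)|u|}.$$

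For small $s$, the last term is at most $r$, uniformly in $T$. Hence $L_i(q_t)\le c_i|\xi_t|$.

Now let $|\xi_t|\le r$. If $|u|\le(1-\rho)r$, then $|\xi_{t+1}|\le r$, so $\zeta_{t+1}x_{t+1}\in\mathcal C'$ by (B.3). For every $u$, Lemma B.2 and the induction hypothesis give $|\zeta_{t+1}x_{t+1}|\le Ce^{C|u|}$. Since $\mathcal C'$ is convex and bounded,

$$\operatorname{dist}(q_t,\mathcal C')\le C\,\mathbb E\big[e^{C|u|}\mathbf 1\{|u|>(1-\rho)r\}\big].$$

The right side tends to zero with $s$, uniformly in $T$. For small $s$ we therefore have $q_t\in\mathcal C$, which also gives the bounds on $L_i(q_t)$. ∎

Let $G_t=\theta\Pi_t^\eta$. By (B.3) and Lemma B.3, $G_t\le G_*$ when $|\xi_t|\le r$, and $G_t\le g$ always. Together with Lemma B.2, this yields

$$\ln G_t\le\ln G_*+C|\xi_t|,\qquad |\ln W_t|+|\ln\Pi_t|+|\ln p_t|+|\ln F_t|+|\ln K_t|\le C(1+|\xi_t|).\tag{B.4}$$

As in Lemma A.1, each exponential moment of $|\xi_t|$ is bounded uniformly in $t$ and $T$.

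**Lemma B.4.** *Fix $n\ge1$. For small $s$, there are $\lambda<1$ and $C_n$ such that any process satisfying (B.4), with Gaussian or rounded innovations, obeys*

$$\mathbb E_t\big[(G_{t+1}\cdots G_{t+j})^{2n}\big]\le e^{C_n|\xi_t|}\lambda^j .$$

*In the $T$-economies, $\mathbb E\Delta_t^{2n}$ is bounded uniformly in $t$ and $T$.*

*Proof.* We have

$$\sum_{l=1}^j|\xi_{t+l}|\le\frac{|\xi_t|+\sum_{l=1}^j|u_{t+l}|}{1-\rho}.$$

So the first claim holds with $C_n=2nC/(1-\rho)$ and $\lambda=G_*^{2n}\,\mathbb Ee^{C_n|u|}$, where $u$ is Gaussian. This number is below one for small $s$.

By (3), $\Delta_t\le G_t\Delta_{t-1}+C$. Iterating and applying Minkowski's inequality bounds the $L^{2n}$ norm of $\Delta_t$ by a constant multiple of $\sum_j\lambda^{j/(2n)}$. ∎

*Proof of Theorem 4.1.* We may assume that $n\ge3$. Take $s$ small enough for Lemmas B.3 and B.4. In the $T$-economy, let

$$\omega_t=(\xi_t,\Delta_{t-1},\Delta_t,W_t,\Pi_t,p_t,F_t,K_t),$$

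and set $\omega_t=\omega_T$ for $t>T$. Let $\tau$ be independent of the economy and uniform on $\{0,\dots,T-1\}$.

By (B.4) and Lemma B.4, the laws of $\{\omega_{\tau+t}\}_{t\ge0}$ are tight in $(\mathbb R^d\times(0,\infty)^7)^{\mathbb N}$. Take a weak limit along a subsequence $T\to\infty$, and equip it with its natural filtration. Shifting time by one period changes the $T$-th law by at most $2/T$ in total variation, so the limit is stationary.

Equations (2)–(4), the bound $\Delta_{t-1}\ge1$, the inequalities (B.4) and the agreement of consecutive $\Delta$ coordinates are closed conditions. Each holds with probability tending to one, so each holds in the limit.

Each expectational equation in (B.1)–(B.2) has the form $\mathbb E_t\Phi(\omega_t,\omega_{t+1})=0$ with $\Phi$ continuous. By (B.4) and the bound on $\Delta_t/\Delta_{t-1}$, the variables $\Phi(\omega_{\tau+t},\omega_{\tau+t+1})$ are bounded in $L^2$. For bounded continuous $h$, the expectation

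$$\mathbb E\big[h(\omega_\tau,\dots,\omega_{\tau+t})\,\Phi(\omega_{\tau+t},\omega_{\tau+t+1})\big]$$

receives a contribution only from $\{\tau+t\ge T\}$, and so tends to zero. By uniform integrability, the equation holds in the limit. The same argument, applied to centered bounded continuous functions of $u_{t+1}=(\xi^i_{t+1}-\rho_i\xi^i_t)_i$, shows that $u_{t+1}$ is $N(0,s^2I)$ and independent of $\mathcal F_t$.

It remains to recover the sums in (5). After $j$ iterations, the remainder in the recursion for $K_t$ is

$$\beta^j\,\mathbb E_t\big[G_{t+1}\cdots G_{t+j}\,(Z_{t+j}/Z_t)K_{t+j}\big].$$

It tends to zero by the Cauchy–Schwarz inequality, Lemma B.4 and (B.4). The remainder for $F_t$ is at most $\beta^j\mathbb E_t[(Z_{t+j}/Z_t)F_{t+j}]$, which also tends to zero. Condition (6) holds because $f_t=1$.

Thus the limit, with $Y_t=W_t\Delta_t^{-\chi}$, is a stationary equilibrium. The moment claims follow from (B.4), Lemma B.4, Fatou's lemma and the Cauchy–Schwarz inequality.

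Repeating the argument with $\tau=0$ gives an equilibrium from the given initial state. Its $n$-th moments are bounded over time, so it is non-explosive. ∎

*Proof of Corollary 4.1.* If $\nu\phi_y>0$, then Assumption 3.1 holds for every $\phi_\pi>1$, because $\sigma=1$. Part 1 of Theorem 3.1 then applies for every $s>0$. If $\nu\phi_y=0$, apply Theorem 4.1 with $n=3$. ∎
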